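# Stochastic Orienteering: Tight Semi-Adaptivity Gaps for Every Number of Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

A policy is *$k$-semi-adaptive* if it inspects the realized randomness at most $k$ times. Barak and Talgam-Cohen (2026) measured the value of such queries for Stochastic Knapsack, where even full adaptivity is worth only a constant factor.

We study *Stochastic Orienteering*, in which travel and the random processing times of $n$ jobs share one budget $B$. Here non-adaptive policies are known to lose an unbounded factor. We determine how many queries are needed to avoid this loss. Let $N=\min\{n,\log_2 B\}$. For all $j\le k$, the worst-case ratio between the best $k$-query policy and the best $j$-query policy is
$$\Theta\left(\min\left\{\sqrt{k+1},\ \ \frac{k+1}{j+1},\ \ 1+\frac{\ln N}{\ln (j+\ln N)}\right\}\right).$$

Thus $N^{\Theta(1/c)}$ queries are necessary and sufficient to come within a large constant factor $c$ of the fully adaptive optimum. In contrast, $\mathrm{polylog}\,N$ queries give asymptotically the same worst-case guarantee as none.

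The steps of the lower bound resemble the Simplify-Equalize-Optimize approach of Barak and Talgam-Cohen. The main tool for the upper bound is *delayed replay*, which simulates an adaptive policy while reporting each long processing time to it slightly late, at a different job.

## 1 Introduction

**Adaptivity.** An adaptive policy may use everything it has observed to choose its next action. A non-adaptive policy fixes its actions in advance. The worst-case ratio between their optimal values is the *adaptivity gap*. Dean, Goemans and Vondrák [DGV08] introduced it and showed that it is constant for Stochastic Knapsack.

**Semi-adaptivity.** Observing and replanning can be expensive, so it is natural to limit how often a policy does so. Barak and Talgam-Cohen [BT26] let a knapsack policy query the used capacity $k$ times. They compare such policies with non-adaptive ones (the *$0$-$k$ gap*) and with fully adaptive ones (the *$k$-$n$ gap*). They name Stochastic Orienteering as a possible further application, but do not study it.

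**Semi-adaptivity for Stochastic Orienteering.** In this problem, due to Gupta, Krishnaswamy, Nagarajan and Ravi [GKNR15], jobs with known rewards and independent random sizes are located in a metric space. A policy travels between jobs, processes them, and earns the rewards of those finished by time $B$.

Gupta et al. bounded the adaptivity gap by $O(\log\log B)$ and conjectured that it is constant. Bansal and Nagarajan [BN15] refuted the conjecture with a lower bound of $\Omega(\sqrt{\log\log B})$. Some adaptivity is therefore necessary for a constant-factor guarantee. We ask how much.

**The turning challenge.** In a knapsack, an unnoticed large item wastes some capacity. In orienteering, an unnoticed long job can make the policy miss a turn.

**Example 1.1.** Let $B=4^m-1$, and place stops $1,\dots,m$ along a road, with stop $i$ at distance $4^m-4^{m-i+1}$. The job at stop $i$ has size $2\cdot4^{m-i}$ with small probability, and size $0$ otherwise. If job $i$ is the first long job, then $2\cdot 4^{m-i}-1$ time units remain after it. This does not suffice to reach stop $i+1$, but it suffices to explore a side road that starts at stop $i$. A policy that does not query at stop $i$ drives on and runs out of time.

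Each side road can contain a copy of the example. Longer roads defeat more queries but use up more size scales, which leaves room for fewer nested copies. We show that this trade-off describes the worst case.

**Notions of semi-adaptivity gaps.** We treat both gaps of [BT26] as cases of a single quantity. The *$j$-$k$ gap* $G_{j\text{-}k}(N)$ is the largest factor by which $k$ queries can outperform $j$ queries on instances with $\min\{n,\log_2B\}\le N$. Full adaptivity is the case $k=\infty$, for which we write $G_{j\text{-}n}(N)$.

### 1.1 Our Results

**Theorem 1.2.** *For all $N\ge16$, all integers $j\ge 0$ and all $k$ with $j\le k\le\infty$,*
$$G_{j\text{-}k}(N)=\Theta\left(\min\left\{\sqrt{k+1},\ \ \frac{k+1}{j+1},\ \ 1+\frac{\ln N}{\ln (j+\ln N)}\right\}\right),$$
*with absolute implied constants. The upper bound also holds for asymmetric metrics. The lower bound holds for tree metrics with unit rewards, two-point size distributions, and both $n\le N$ and $\log_2B\le N$.*

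| Quantity | Bound Type | Our Bound | Previous Best | Where to Find |
|---|---|---|---|---|
| $k$-$n$ gap | Upper | $O\big(1+\frac{\ln N}{\ln(k+\ln N)}\big)$ | $O(\log\log B)$ [GKNR15] | Theorem 5.1 |
| $k$-$n$ gap | Lower | matching | $\Omega(\sqrt{\log\log B})$ at $k=0$ [BN15] | Theorem 6.1 |
| $0$-$k$ gap | Upper | $O\big(\min\{\sqrt{k+1},\frac{\ln N}{\ln\ln N}\}\big)$ | $k+1$ (trivial), $O(\log\log B)$ [GKNR15] | Section 4 |
| $0$-$k$ gap | Lower | matching | $\Omega(\sqrt{\min\{k,\log\log B\}})$, implicit in [BN15] | Theorem 6.1 |
| $j$-$k$ gap | Both | tight for all $j\le k$ | none | Section 6.1 |

*Table 1: Results at a glance.*

**The $k$-$n$ gap (Sections 5 and 6).** This is our main contribution. For every fixed $\varepsilon\in(0,1]$, a policy with $(\log B)^{\varepsilon}$ queries can earn an $\Omega(\varepsilon)$ fraction of the adaptive optimum, and so can a policy with $n^\varepsilon$ queries. In terms of either parameter, a subpolynomial number of queries cannot guarantee a constant fraction.

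**The $0$-$k$ gap (Sections 4 and 6).** However large the instance is, $k$ queries gain at most a factor $O(\sqrt{k+1})$ over none, and this is attained.

**Scope.** At $j=0$ and $k=\infty$, Theorem 1.2 gives $\Theta(\ln N/\ln\ln N)$ for the ordinary adaptivity gap. We prove this endpoint because we need it as a base case; our subject is the dependence on the number of queries. Our policies simulate an optimal adaptive policy, and we make no claim about running time.

**Organization.** Section 2 fixes notation and Section 3 outlines the proofs. Sections 4 and 5 prove the upper bounds, Section 6 proves the lower bound, and Section 7 concludes. Appendix A treats line metrics. Appendix B treats the *risky* variant, in which exceeding the budget forfeits all reward.

### 1.2 Related Work

**Stochastic Orienteering.** The closest works are [GKNR15] and [BN15]. From the former we take the use of truncated means at all dyadic scales, together with a union bound over the scales. Its $O(\log\log B)$ guarantee is still the one used in recent work on learning for this problem [HG26].

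Our hard instance modifies that of [BN15]. They use a binary tree of two-point jobs with widely separated sizes, in which a long job is fatal on one branch and harmless on the other. We limit the number of long jobs on a path, and we tune their probability to the number of queries. Correlated variants are studied in [GKNR15, BN15, AS24].

**Limited adaptivity.** Trade-offs between rounds and solution quality are known for submodular cover [AAK19, GGN21] and informative path planning [TGN24]. For Stochastic Knapsack, block-adaptive policies are due to [BGK11]. Li and Yuan [LY13] analyze them by Poisson approximation. We borrow their split into heavy and light items, and their Poisson view of the light ones. Those works deal with a single capacity scale.

**Simulating adaptive policies.** Running an adaptive policy on independent virtual samples is a standard way to bound adaptivity gaps (e.g., [GNS17]). Feeding buffered observations to a base algorithm is used in learning with delayed feedback [JGS13]. In our setting a job can be processed only once, so an observation has to be transferred to another job with another distribution.

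## 2 Preliminaries

**Problem Setup.** An instance has $n$ jobs, a root $\rho$, nonnegative integer distances $d$ satisfying the triangle inequality, and an integer budget $B\ge1$. Job $v$ has a reward $r_v\ge0$ and an independent size $S_v\in\{0,\dots,B+1\}$ with a known distribution. Larger sizes are equivalent to $B+1$.

For a sequence $P=(v_1,\dots,v_m)$ of distinct jobs, let $d(P)$ be the length of the walk $\rho,v_1,\dots,v_m$. For any quantity $f_v$ attached to jobs, let $f(P)=\sum_{v\in P}f_v$. The *slack* of $P$ is
$$Y(P)=B+1-d(P).$$
We call $P$ *on time* if $d(P)+S(P)\le B$, or equivalently $S(P)<Y(P)$. A policy processes a sequence of jobs without preemption, and earns $r_v$ if the prefix ending at $v$ is on time. It may continue past the budget, but then earns nothing further.

The upper bounds use only one consequence of the triangle inequality:
$$P'\text{ is a subsequence of }P\quad\Longrightarrow\quad Y(P')\ge Y(P).\tag{1}$$

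**Definition 2.1 (Semi-adaptive policy, after [BT26]).** A *$k$-semi-adaptive* policy processes at most $k+1$ *blocks*. Each block is a sequence of jobs that is fixed before it starts. Between blocks, the policy *queries* the elapsed time. We write $A_k$ for the optimal expected reward of such a policy, and set $\mathrm{ALG}=A_0$ and $\mathrm{ADAPT}=A_\infty$.

**Definition 2.2 ($j$-$k$ gap).** $G_{j\text{-}k}(N)$ is the supremum of $A_k/A_j$ over instances with $\mathrm{ALG}>0$ and $\min\{n,\log_2B\}\le N$.

We use two observations throughout.

* **Information.** $A_k$ is unchanged if policies may randomize and if a query reveals all individual sizes so far. Indeed, by backward induction, an optimal continuation depends only on the location, the unused jobs, the elapsed time and the number of queries left.
* **Restart.** Fix the history of a policy up to some moment. A stretch of its behavior beginning at that moment can instead be run from $\rho$ at time $0$. This needs no additional queries, and by (1) each job finishes no later.

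**Lemma 2.3.** *For $j\le k<\infty$, we have $A_k\le\lceil (k+1)/(j+1)\rceil\, A_j$.*

*Proof.* Split the blocks into consecutive groups of at most $j+1$. By restarting, each group has conditional expected reward at most $A_j$. ∎

### 2.1 Auxiliary Definitions

**Definition 2.4 (Effective value and weight).** Following [DGV08], the *effective value* of $v$ is $w_v=r_v\Pr(d(\rho,v)+S_v\le B)$. The *weight* of $v$ is $p_v=w_v/(8\,\mathrm{ALG})$.

Processing $v$ alone shows that $w_v\le\mathrm{ALG}$, so $p_v\le1/8$.

A job is *attempted* if it is started by time $B$. The attempted jobs form a prefix $P^*$ of the run. We have $1\le Y(P^*)\le B+1$, and the jobs of $P^*$ other than the last have total size less than $Y(P^*)$. Given the past, a job $v$ earns at most $w_v$ in expectation. So the expected reward of a policy is at most $\mathbb E\,w(P^*)$.

A random set $D$ of processed jobs is *predictable* if the membership of each job is determined before the job is processed. For example, $P^*$ is predictable.

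**Fact 2.5.** *Suppose that processing $v$ reveals a variable $X_v\in[0,1]$ whose mean given the past is $\mu_v$. For every predictable $D$ and every $a>0$,*
$$\mathbb E\,X(D)=\mathbb E\,\mu(D)\qquad\text{and}\qquad \mathbb E\big[a^{X(D)}e^{-(a-1)\mu(D)}\big]\le1 .$$

Both statements follow by conditioning one job at a time. The second uses $a^x\le1+(a-1)x$ for $x\in[0,1]$.

## 3 Technical Overview

### 3.1 Upper Bounds (Sections 4 and 5)

We give each job a *threshold*, the scale of slack at which its risk of causing lateness drops to its weight. A job on a path is *cheap* if its threshold is at most the slack of the path. Cheap jobs can be collected non-adaptively, so every path carries only constant cheap weight. A policy with few queries uses large blocks and exhausts this allowance quickly. This gives the $\sqrt{k+1}$ bound.

For the $k$-$n$ gap, we track the number of thresholds that lie between the total size so far and the current slack. This number starts at $O(N)$ and never increases. It can therefore shrink by a factor $L$ only $O(1+\log_LN)$ times. Between two such events, only $L$ scales matter.

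Delayed replay handles $L$ scales with $\mathrm{poly}(L)$ queries. We run the adaptive policy on *virtual* sizes and process the jobs it requests in blocks. When a query reveals a long real size, we report a similar virtual size at a slightly later job. The adaptive policy turns there, and it allows for about as much time as we really lost. Shifting a Poisson process makes both the real and the virtual sizes have exactly the right distributions.

### 3.2 Lower Bound (Section 6)

The proof has three steps, which resemble those of [BT26].

1. **Simplify.** We use two-point sizes at separated scales, on a metric that forces every policy to descend a tree.
2. **Equalize.** A $j$-query policy then has only three sources of reward. We balance them.
3. **Optimize.** We nest the construction as deeply as $k$ and $N$ allow.

## 4 Adaptive Choices Compared to No Adaptivity: $0$-$k$ Gap Upper Bounds

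**Theorem 4.1.** *Every instance satisfies $A_k\le(9\sqrt{k+1}+35)\,\mathrm{ALG}$.*

**Proposition 4.2.** *For $N\ge16$, we have $G_{0\text{-}n}(N)=O(\ln N/\ln\ln N)$.*

Both proofs rest on two lemmas, which we use again in Section 5.

### 4.1 Thresholds and Marks

For $y>0$, let $h_v(y)=\mathbb E\min\{S_v/y,1\}$. This is non-increasing in $y$. The *threshold* $t_v$ is the smallest $y\in\{1,2,4,\dots\}$ such that $h_v(y)\le p_v$ or $y>B+1$. The set $T$ of distinct thresholds satisfies
$$|T|\le\min\{n,\ \log_2(B+1)+2\}\le N+3 .$$

Fix a deterministic policy. A job $v\in P^*$ is *cheap* if $t_v\le Y(P^*)$, and *expensive* otherwise.

**Lemma 4.3.** *In every run, the cheap jobs have total weight at most $1/4$.*

*Proof.* Suppose that some run violates the claim, and let $y=Y(P^*)$ in that run. Each cheap job has $t_v\le y\le B+1$, so $h_v(y)\le h_v(t_v)\le p_v$. Weights are at most $1/8$, so some subsequence $C$ of the cheap jobs has $1/4<p(C)\le3/8$.

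Run the fixed sequence $C$ non-adaptively, with fresh sizes. If $S(C)\ge y$, then $\sum_{v\in C}\min\{S_v/y,1\}\ge1$. By Markov's inequality this has probability at most $3/8$. Otherwise $C$ is on time, by (1). Hence $\mathrm{ALG}\ge\frac58w(C)>\frac54\mathrm{ALG}$, a contradiction. ∎

For the analysis, we give each job a *mark* $H_v\in\{0,1\}$ that the policy does not see. The pairs $(S_v,H_v)$ are independent across jobs, and
$$\Pr(H_v=1\mid S_v)=\begin{cases}p_v&\text{if }t_v=1,\\[2pt] p_v\cdot\dfrac{\min\{2S_v/t_v,\,1\}}{h_v(t_v/2)}&\text{if }t_v\ge2.\end{cases}$$
If $t_v\ge2$, then $h_v(t_v/2)>p_v$ by the minimality of $t_v$. So the second expression is a valid probability, and it is at most $2S_v/t_v$. In both cases $\mathbb E H_v=p_v$.

**Lemma 4.4.** *The expected number of marked expensive jobs is at most $3$.*

*Proof.* Condition on all sizes. This fixes $P^*$ and $y=Y(P^*)$. Expensive jobs have $t_v>y\ge1$. The last job of $P^*$ contributes at most $1$. The others contribute at most $\sum 2S_v/y<2$ in total. ∎

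### 4.2 The Gain from $k$ Queries

*Proof of Theorem 4.1.* Fix an optimal $k$-semi-adaptive policy, and let $\eta=1/(2\sqrt{k+1})$. Call a block *live* if the sequence preceding it is on time. Only live blocks earn reward. Every live block except the last is contained in $P^*$.

Sort the jobs of a block $Q$ by increasing threshold, and remove the longest initial segment of weight at most $\eta$. Let $Q^+$ be the set that remains. Then $p(Q)\le\eta+p(Q^+)$. Moreover, for every $v\in Q^+$, the jobs of $Q$ with threshold at most $t_v$ have total weight greater than $\eta$.

Condition on the history before a live block $Q$. By restarting, its expected reward is at most
$$\min\{\mathrm{ALG},w(Q)\}\le 8\,\mathrm{ALG}\,\big(\eta+\min\{\tfrac18,\,p(Q^+)\}\big).$$
The set $Q^+$ contains a marked job with probability at least
$$1-e^{-p(Q^+)}\ge\tfrac{15}{16}\min\{\tfrac18,\,p(Q^+)\}.$$
Let $Z$ be the number of live blocks $Q$ for which $Q^+$ contains a marked job. Summing over live blocks gives
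$$A_k\le8\,\mathrm{ALG}\,\big(\eta(k+1)+\tfrac{16}{15}\,\mathbb EZ\big).\tag{2}$$

Each block counted by $Z$ is of at least one of three kinds.

* It is the last live block.
* It contains a marked expensive job. By Lemma 4.4, there are at most $3$ such blocks in expectation.
* It lies in $P^*$ and some job of $Q^+$ is cheap. Then it contains cheap weight greater than $\eta$. By Lemma 4.3, there are at most $1/(4\eta)$ such blocks.

Thus $\mathbb EZ\le4+\frac12\sqrt{k+1}$. Substituting into (2) proves the theorem. ∎

### 4.3 The Base Case

*Proof of Proposition 4.2.* Fix an optimal adaptive policy. By Fact 2.5,
$$\mathrm{ADAPT}\le8\,\mathrm{ALG}\cdot\mathbb E\,p(P^*)=8\,\mathrm{ALG}\cdot\mathbb E\,H(P^*).$$

For $t\in T$, list the attempted jobs of threshold at most $t$ in processing order. Let $D_t$ be the longest initial segment of this list with weight at most $1/4$. This set is predictable, so Fact 2.5 with $a=\ln N$ gives $\mathbb E\,a^{H(D_t)}\le e^{a/4}$. By Jensen's inequality,
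$$\mathbb E\max_{t\in T}H(D_t)\le\frac{\ln\big(|T|e^{a/4}\big)}{\ln a}=O\left(\frac{\ln N}{\ln\ln N}\right).$$

By Lemma 4.3, the set of cheap jobs is either empty or equal to $D_t$, where $t$ is the largest threshold not exceeding $Y(P^*)$. So the last display bounds the expected number of marked cheap jobs. Lemma 4.4 bounds the marked expensive jobs. ∎

## 5 Power of Many Adaptive Choices: $k$-$n$ Gap Upper Bound

**Theorem 5.1.** *For $N\ge16$ and $j\ge0$,*
$$G_{j\text{-}n}(N)=O\left(1+\frac{\ln N}{\ln(j+\ln N)}\right).$$

We first show how to simulate a policy when few scales matter. We then reduce the general case to that one.

### 5.1 Delayed Replay

In the next lemma, an adaptive policy is simply a rule that maps the sizes seen so far to the next job, or stops.

**Lemma 5.2 (Delayed replay).** *Let $L\ge16$ be an integer, let $\Gamma$ be a set of at most $L$ positive numbers, and let $\pi$ be a deterministic adaptive policy. There is a randomized $L^9$-semi-adaptive policy, with real sizes $S_v$, that can be coupled with a run of $\pi$, with job sequence $P$ and sizes $\hat S_v$, so that with probability at least $3/4$:*

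1. *the semi-adaptive policy processes exactly the sequence $P$; and*
2. *for every $x\in\Gamma$, if $\hat S(P)<x$ then $S(P)\le6x$.*

We call the sizes $\hat S_v$ *virtual*. The rest of this subsection proves the lemma.

**Classes and labels.** Let
$$\mathcal C=\{ix/L: x\in\Gamma,\ i=1,\dots,L\},\qquad \delta=\frac1{60L^3}.$$
Then $|\mathcal C|\le L^2$. The *class* $\langle s\rangle$ of a size $s$ is the largest element of $\mathcal C$ that is at most $s$, if there is one. A class is *active* as long as fewer than $L$ virtual sizes of that class have occurred. The *label* of a size is its class if it has an active class, and $0$ otherwise.

When $\pi$ requests job $v$, let $\ell_v$ denote the label of a fresh sample of its size, and let $q_v=\Pr(\ell_v\ne0)$. The job is *heavy* if $q_v>\delta$, and *light* otherwise. For a light job, define
$$\lambda_{v,c}=\ln\frac{\Pr(\ell_v\le c)}{\Pr(\ell_v<c)}\qquad(c\in\mathcal C).$$
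Two properties follow by telescoping:

* **(P1)** $\sum_c\lambda_{v,c}=-\ln(1-q_v)\le2q_v$.
* **(P2)** Draw independent Poisson counts with means $\lambda_{v,c}$. The largest $c$ with a nonzero count, or $0$ if there is none, has the distribution of $\ell_v$.

We first define the coupling as a random process. We then show that a policy can carry it out.

> **Algorithm 1: Delayed-Replay**
>
> For each $c\in\mathcal C$, take an independent unit-rate Poisson process $\Pi_c$ on $(0,\infty)$ and a pointer $\tau_c=0$. While $\pi$, given the virtual sizes so far, requests a job $v$:
>
> 1. If $v$ is heavy, draw $S_v$ afresh and set $\hat S_v=S_v$.
> 2. If $v$ is light:
>    * For each $c$, the *virtual window* is $(\tau_c,\tau_c+\lambda_{v,c}]$. The *real window* is this interval shifted right by $\delta$.
>    * The *virtual label* is the largest $c$ whose virtual window contains a point of $\Pi_c$, or $0$ if there is none. The *real label* is defined in the same way from the real windows.
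>    * Using fresh randomness, draw $\hat S_v$ and $S_v$ from the size distribution of $v$, conditioned on the virtual and the real label respectively.
>    * Increase each $\tau_c$ by $\lambda_{v,c}$.

The *virtual history* consists of the virtual sizes so far and each $\Pi_c$ on $(0,\tau_c]$. The *full history* consists of all virtual and real sizes so far and each $\Pi_c$ on $(0,\tau_c+\delta]$.

**Claim 5.3.** *Given the virtual history, the parts of the processes $\Pi_c$ beyond $\tau_c$ are independent unit-rate Poisson processes, and the next virtual size has the distribution of its job. Given the full history, the same holds for the parts beyond $\tau_c+\delta$ and for the next real size.*

*Proof.* Either history determines the next job and its window lengths. In one step, each history is extended using only fresh randomness and an initial piece, of predetermined length, of the unseen part of each process. For the full history, note that the virtual window ends before the real one does. The statements about the processes therefore follow by induction, from the independence of Poisson increments. The statements about sizes follow from (P2) for light jobs, and are immediate for heavy jobs. ∎

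In particular, $(P,\hat S)$ is distributed as a true run of $\pi$. Each class receives at most $L$ virtual sizes while it is active. Fact 2.5 therefore gives
$$\mathbb E\,q(P)\le L\,|\mathcal C|\le L^3.\tag{3}$$

**Claim 5.4.** *A policy can carry out Algorithm 1, with the $S_v$ as its true sizes, using at most $2q(P)/\delta$ queries.*

*Proof.* Consider a light job $v$, and condition on the full history. The joint law of $S_v$ and the points in its real windows, measured from the windows' left ends, depends only on $v$ and the active classes. The marginal law of $S_v$ is the true one. So we may take $S_v$ from nature, and then sample those points privately from their conditional law given $S_v$. This sampling can wait until the next query. The policy samples each $\Pi_c$ on $(0,\delta]$ at the outset.

The real windows tile $(\delta,\tau_c+\delta]$. Hence at the outset, and after each query, the policy knows every $\Pi_c$ up to a distance $\delta$ beyond its pointer.

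The policy plans its next block by appending the jobs that $\pi$ requests, one at a time. Suppose that, after appending $v$, the $q$-values in the block sum to at most $\delta/2$. Then all its jobs are light, and by (P1) they advance each pointer by at most $\delta$ in total. The virtual windows of $v$ thus lie in the known region. So the policy can compute $\hat S_v$, and the next request of $\pi$, without a query.

Once the sum exceeds $\delta/2$, the policy closes the block, executes it and queries. It can then complete all postponed sampling and compute the last virtual size. If $\pi$ stops, the policy executes the current block and stops. Every query follows a block whose $q$-values sum to more than $\delta/2$, which gives the bound. ∎

*Proof of Lemma 5.2.* Use the policy of Claim 5.4, and stop it if it needs more than $L^9$ queries. We bound the probabilities of four bad events in the unstopped process.

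**(E1) More than $L^9$ queries are needed.** By (3) and Markov's inequality, this has probability at most $2L^3/(\delta L^9)=120/L^3<1/20$.

**(E2) At the end, some $\Pi_c$ has a point in $(\tau_c,\tau_c+\delta]$.** By Claim 5.3, this has probability at most $|\mathcal C|\delta<1/20$.

**(E3) The virtual windows of some light job contain at least two points in total.** For one job, the conditional probability is at most $(2q_v)^2/2\le2\delta q_v$, by (P1). By (3), the total probability is at most $2\delta L^3<1/20$.

**(E4) For some $x\in\Gamma$ with $\hat S(P)<x$, the real sizes below $x/L$ sum to more than $4x$.** Fix $x$, and let
$$X_v=\frac Lx\,S_v\,\mathbf 1[S_v<x/L]\in[0,1].$$
Define $\hat X_v$ in the same way from $\hat S_v$, and let $\mu_v$ be the mean of this quantity under the size distribution of $v$. By Claim 5.3, we may apply Fact 2.5 once with the full history and once with the virtual history:
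$$\mathbb E\big[(3/2)^{X(P)}e^{-\mu(P)/2}\big]\le1,\qquad \mathbb E\big[2^{-\hat X(P)}e^{\mu(P)/2}\big]\le1 .$$
The Cauchy–Schwarz inequality gives
$$\mathbb E\big[(3/2)^{X(P)/2}\,2^{-\hat X(P)/2}\big]\le1 .$$
If (E4) occurs for $x$, then $X(P)>4L$ and $\hat X(P)<L$. The variable in this expectation then exceeds $\big(9/(4\sqrt2)\big)^L>(3/2)^L$. By Markov's inequality and a union bound over $\Gamma$, (E4) has probability at most $L(2/3)^L<1/20$.

With probability at least $3/4$, none of the four events occurs. Assume this. Then property 1 holds. For property 2, fix $x\in\Gamma$ with $\hat S(P)<x$.

Every class $c\ge x/L$ has fewer than $L$ virtual sizes, so it is active throughout. For such a class, with the final pointer $\tau_c$,
$$\begin{aligned}\#\{\text{light jobs of real class }c\}&\le|\Pi_c\cap(\delta,\tau_c+\delta]|\\&\le|\Pi_c\cap(0,\tau_c]|\\&=\#\{\text{light jobs of virtual class }c\}.\end{aligned}$$
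The second line holds because (E2) does not occur, and the third because (E3) does not occur. Heavy jobs have equal real and virtual sizes. Summing over classes gives
$$\sum_{v\in P:\ S_v\ge x/L}\langle S_v\rangle\le\hat S(P)<x .$$

Since $x\in\mathcal C$, every real size is less than $x$. For $x/L\le s<x$ we have $s\le2\langle s\rangle$. So the real sizes that are at least $x/L$ sum to at most $2x$. The others sum to at most $4x$, because (E4) does not occur. ∎

### 5.2 Few Scales

Random thinning, as used for example in [AS24], removes the factor $6$ in Lemma 5.2.

**Lemma 5.5.** *Let $L,\Gamma,\pi$ be as in Lemma 5.2, and let $j\ge L^9$. With probability at most $1/2$, the sequence $P$ processed by $\pi$ satisfies both*
$$w(P)\ge204\,A_j\qquad\text{and}\qquad S(P)<x\le Y(P)\ \text{ for some }x\in\Gamma .$$

*Proof.* Suppose that the probability exceeds $1/2$. Then, with probability greater than $1/4$, the policy of Lemma 5.2 processes a sequence $P$ with
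$$w(P)\ge204\,A_j,\qquad Y(P)>0,\qquad S(P)\le6\,Y(P).\tag{4}$$

Modify that policy by keeping each job independently with probability $1/24$. Jobs that are not kept are not visited, and their sizes are sampled privately. The joint law of $P$ and its sizes is unchanged, and they are independent of the set of kept jobs. The number of queries is also unchanged.

Condition on an outcome satisfying (4), and let $y=Y(P)$. At most $12$ jobs of $P$ have size at least $y/2$. Their total effective value is at most $12A_j$.

Consider any other job $v\in P$. It is kept with probability $1/24$. Independently of this, the other kept jobs of $P$ have expected total size at most $y/4$, so their total is below $y/2$ with probability at least $1/2$. If both events occur, the kept sequence is on time by (1), and $v$ earns $r_v\ge w_v$.

The modified policy therefore earns more than $\frac14\cdot\frac1{48}\cdot192\,A_j=A_j$ in expectation. This contradicts the definition of $A_j$. ∎

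### 5.3 From Few Scales to All Scales

**Lemma 5.6.** *If $L\ge16$ is an integer and $j\ge L^9$, then*
$$\mathrm{ADAPT}\le\big(410\,(2+\log_L|T|)+26\big)A_j .$$

*Proof.* Fix an optimal adaptive policy. For a prefix $P$ of its run, let
$$g(P)=\big|\{t\in T:\ S(P)<t\le Y(P)\}\big|.$$
The interval $(S(P),Y(P)]$ only shrinks along the run, so $g$ never increases.

We cut the run into *phases*, starting from the empty prefix. Suppose that the previous phase ended at a prefix $P_0$, that $g(P_0)\ge1$, and that the policy continues. Then a new phase begins. It ends after the first job at which one of the following holds:

* **(a)** $g$ is less than $g(P_0)/L$;
* **(b)** the jobs of the phase have total effective value at least $204A_j$;
* **(c)** the policy stops.

The attempted jobs that come after $g$ has reached $0$ form the *tail*. Every attempted job belongs to a phase or to the tail.

**The phases.** Call a phase *rich* if (b) holds at its end and (a) does not. At most $1+\log_L|T|$ phases end with (a), and at most one ends with (c). So at most $2+\log_L|T|$ phases are not rich.

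We claim that, given the history at its start, a phase is rich with probability at most $1/2$. List the $g(P_0)$ thresholds in $(S(P_0),Y(P_0)]$ in increasing order. Let $s=\lceil g(P_0)/L\rceil$, and let $\Gamma$ consist of every $s$-th entry of the list. Then $|\Gamma|\le L$.

Suppose that the phase is rich, consists of the sequence $P$, and ends at the prefix $P_1$. Since (a) fails, the interval $(S(P_1),Y(P_1)]$ contains at least $s$ consecutive entries of the list. One of them is some $x\in\Gamma$. By (1),
$$S(P)\le S(P_1)<x\le Y(P_1)\le Y(P).$$
The claim now follows from Lemma 5.5, applied to the phase restarted from the root.

Thus the expected number of rich phases is at most half the expected number of phases. The expected number of phases is therefore at most $2(2+\log_L|T|)$. Each phase has effective value at most $204A_j+\mathrm{ALG}\le205A_j$. In expectation, the phases contribute at most $410(2+\log_L|T|)A_j$ to $w(P^*)$.

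**The tail.** Now let $P_0$ be the first prefix with $g(P_0)=0$. If the tail is nonempty, then $P_0$ is a proper prefix of $P^*$, so
$$S(P_0)<Y(P^*)\le Y(P_0).$$
Every tail job has either $t_v\le S(P_0)$ or $t_v>Y(P_0)$.

Jobs of the first kind are cheap, so their weight is at most $1/4$ by Lemma 4.3. Jobs of the second kind are expensive, and they form a predictable set. By Fact 2.5 and Lemma 4.4, their expected weight is at most $3$. The tail therefore contributes at most $8\,\mathrm{ALG}\cdot\frac{13}4\le26A_j$.

Since $\mathrm{ADAPT}\le\mathbb E\,w(P^*)$, the lemma follows. ∎

*Proof of Theorem 5.1.* If $j\ge\max\{16^9,\ln N\}$, apply Lemma 5.6 with $L=\lfloor j^{1/9}\rfloor$. Here $\ln L=\Omega(\ln(j+\ln N))$ and $|T|\le N+3$. Otherwise $\ln(j+\ln N)=O(\ln\ln N)$, and the bound follows from Proposition 4.2 and $A_j\ge\mathrm{ALG}$. ∎

## 6 Limitations of Few Adaptive Choices: $j$-$k$ Gap Lower Bound

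**Theorem 6.1.** *The lower bound of Theorem 1.2 holds for tree metrics with unit rewards, two-point size distributions, $n\le N$ and $\log_2B\le N$.*

*Proof.* Let $K,M\ge2$ be integers to be chosen, and let $\Delta=KM$.

**Step 1: Simplify the instance.** The jobs are the nonempty words of length at most $K$ over $\{1,\dots,\Delta\}$, so $n\le2\Delta^K$. The terms *child*, *sibling*, *ancestor* and *descendant* refer to the prefix order on words.

Traverse the words depth-first, in lexicographic order. Number the $2n$ moments of entering or leaving a word by $2n-1,2n-2,\dots,0$, in that order. Let $a_v$ and $b_v$ be the numbers at which $v$ is entered and left. Then $b_v<a_v$. If $u$ is entered after $v$, then $b_v<a_u$ exactly when $u$ is a descendant of $v$.

Set $a_\rho=2n$ and $B=2^{2n}-1$. Every job has reward $1$. With probability $1/M$, job $v$ is *long* and has size $2^{b_v}$. Otherwise it is *short* and has size $0$.

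The metric is given by a *road tree* rooted at $\rho$. The root has an edge down to the first job. Every job has an edge down to its first child and an edge down to its next sibling, when these exist. An edge from $u$ down to $v$ has length $2^{a_u}-2^{a_v}$. Hence $d(\rho,v)=B+1-2^{a_v}$.

The edge above $v$ has length at least $2^{a_v}$. A policy that reaches $v$ and later climbs this edge has exceeded the budget. So we may assume that policies only move down the road tree. Along such a path, the length of the words never decreases.

A downward sequence ending at $u$ has slack $2^{a_u}$. The long sizes are distinct powers of two, so their sum is below $2^{a_u}$ exactly when each of them is. We obtain:
$$\text{a sequence ending at }u\text{ is on time}\iff\text{each of its long jobs is }u\text{ or an ancestor of }u.\tag{5}$$

Consider the following policy, which starts at the first job and queries after each job but the last. After a short job it moves to the next sibling, and after a long job it moves to the first child. It stops after $KM$ jobs or after $K$ long jobs, whichever comes first.

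The required sibling exists because $\Delta=KM$. The required child exists because fewer than $K$ jobs have been long. By (5), every processed job is rewarded. By Markov's inequality, an $i$-th job is processed with probability at least $1-\frac{i-1}{KM}$. Summing over $i\le KM$ gives
$$A_{KM-1}\ge KM/2.\tag{6}$$

**Step 2: Equalize the options of a $j$-query policy.** Every job processed by such a policy is of one of three kinds.

* *It is last in its block.* There are at most $j+1$ such jobs.
* *The next job in its block is one of its descendants.* The word length then increases, so there are at most $K-1$ such jobs.
* *The next job in its block is not one of its descendants.* If such a job is long, then by (5) no later job is rewarded. The kind of a job is known before it is processed, so each job of this kind is long with conditional probability $1/M$. At most $M$ of them are rewarded in expectation.

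Hence $A_j\le j+K+M$. We set $M=\max\{K,j\}$, so that the third source of reward matches the larger of the other two. Then $A_j\le3M$. By (6),
$$A_k/A_j\ge K/6\qquad\text{whenever }KM\le k+1.$$

**Step 3: Optimize the depth.** Let $z=j+\ln N$, which exceeds $e$, and choose
$$K=\left\lfloor\min\left\{\sqrt{k+1},\ \frac{k+1}{j+1},\ \frac{\ln N}{3\ln z}\right\}\right\rfloor .$$
If $K<2$, the claimed lower bound is at most a constant, and it holds because every gap is at least $1$.

Otherwise $KM=\max\{K^2,Kj\}\le k+1$. Moreover $K,M\le z$, so
$$\log_2B<2n\le4(KM)^K\le z^{3K}\le N.$$
The instance thus meets both size bounds, and its ratio $A_k/A_j$ is at least $K/6$. ∎

### 6.1 Implied Bounds on the Number of Queries

*Proof of Theorem 1.2.* The ratio $A_k/A_j$ is at most $A_k/\mathrm{ALG}$ and at most $\mathrm{ADAPT}/A_j$. The three upper bounds are therefore Theorem 4.1, Lemma 2.3 and Theorem 5.1. The lower bound is Theorem 6.1. ∎

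**Corollary 6.2.** *Fix a sufficiently large constant $c$. For all sufficiently large $N$, the least $j$ with $G_{j\text{-}n}(N)\le c$ is $N^{\Theta(1/c)}$.*

*Proof.* Let $\alpha$ and $\beta$ be the lower and upper constants in Theorem 1.2. If $c\ge2\beta$, then any $j\ge N^{2\beta/c}$ suffices. Conversely, a gap of at most $c$ forces $j+\ln N\ge N^{\alpha/c}$. For large $N$, this gives $j\ge N^{\alpha/(2c)}$. ∎

**Remark 6.3.** Barak and Talgam-Cohen observe that $G_{0\text{-}n}\le G_{0\text{-}k}\cdot G_{k\text{-}n}$. For Stochastic Orienteering this inequality can be as loose as possible. At $k=\lceil\ln^2N\rceil$, all three quantities have the same order.

## 7 Conclusion and Future Directions

We determined every semi-adaptivity gap of Stochastic Orienteering up to a constant factor. A constant-factor guarantee requires polynomially many queries in $\min\{n,\log B\}$, and any fixed positive power suffices.

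Our upper bounds use the metric only through (1). They therefore also hold when travel is replaced by any nonnegative integer cost that does not increase when jobs are removed, such as a monotone set-up cost.

We have not optimized constants, and the exponent $9$ in Lemma 5.2 is not tight. Another direction is to find the corresponding trade-off when rewards are correlated with sizes. Our lower bounds apply there. Our upper bounds do not, since they use the fact that a job earns its full reward whenever it finishes on time.

## Appendix A: Line Metrics

**Proposition A.1.** *The lower bounds on $G_{0\text{-}k}(N)$ and $G_{j\text{-}n}(N)$ hold on a line.*

*Proof.* Take the jobs of Section 6, and place $\rho$ at $0$ and each job $v$ at coordinate $B+1-2^{a_v}$. Moving back from $v$ to an earlier job costs at least $2^{a_v}$, so we may assume that policies only move right. Statements (5) and (6) hold as before.

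The $i$-th job of a block has at most $K-1$ ancestors. By (5), it is rewarded only if at least $i-K$ specified earlier jobs of the block are short. For a block of $m$ jobs, let $\sigma=(1-1/M)^{\max\{m-K,0\}}$. Summing a geometric series, the block earns at most $K+M(1-\sigma)$ in expectation. It ends on time with probability at most $\sigma$.

By induction on $b$, any $b$ blocks earn at most $M+bK$ in expectation, from any history. Indeed,
$$K+M(1-\sigma)+\sigma\big(M+(b-1)K\big)\le M+bK.$$

Take $M=(j+1)K$, so that $A_j\le2M$. With $z=j+\ln N$, choose
$$K=\left\lfloor\min\left\{\sqrt{\frac{k+1}{j+1}},\ \frac{\ln N}{4\ln z}\right\}\right\rfloor .$$
As before, we may assume $K\ge2$. Then $KM\le k+1$ and $2n\le4z^{3K}\le N$. By (6), $A_k/A_j\ge K/4$. This matches Theorem 1.2 when $j=0$ or $k=\infty$. ∎

## Appendix B: Risky Stochastic Orienteering

In the risky variant, a policy earns its rewards only if its entire sequence is on time. Let $A_k^{\mathrm R}$ be the optimal value with $k$ queries.

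**Proposition B.1.** *Every instance satisfies $A_k/8\le A_k^{\mathrm R}\le A_k$. Hence Theorem 1.2 also holds for the risky variant.*

*Proof.* The upper bound is immediate. For the lower bound, if some job has $w_v\ge A_k/4$, process it alone.

Otherwise, run an optimal $k$-semi-adaptive policy for the ordinary problem. Stop at the first job that brings the total effective value to at least $A_k/4$. This needs no extra query. Let $\theta$ be the probability that such a job is reached and finishes on time.

In the ordinary problem, the jobs of the stopped run earn at most $A_k/2$ in expectation, because their total effective value is at most $A_k/2$. By restarting, the later jobs earn at most $\theta A_k$. Hence $A_k\le A_k/2+\theta A_k$, so $\theta\ge1/2$. In the risky variant, the stopped policy earns at least $\theta A_k/4\ge A_k/8$. ∎
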